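\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}[section]
\allowdisplaybreaks
\title{A telescoping proof of the hypergeometric solutions for the variant of the $q$-hypergeometric equation of degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujii and Nobukawa found Jackson integral solutions and ${}_8W_7$ solutions for the variant of the $q$-hypergeometric equation of degree three. We give a short proof of their theorem. When the operator is written with two divided differences, it visibly sends each integrand to a telescoping difference. One summation then covers both families of integrals and all endpoints.

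Key words: $q$-hypergeometric equation, Jackson integral, telescoping, very-well-poised series.

2020 Mathematics Subject Classification Numbers: 33D60, 33D15, 39A13.
\end{abstract}

\section{Introduction}

Euler's integral solves the Gauss hypergeometric equation because the differential operator turns the integrand into a derivative in the variable of integration. The same is true for the Riemann--Papperitz equation, whose three singular points are in arbitrary position. This paper gives a proof of that kind for a $q$-analog of the Riemann--Papperitz equation.

Let $0<|q|<1$ and $T_xf(x)=f(qx)$. We write $(z)_\infty=\prod_{i\ge0}(1-zq^i)$ and $(z)_n=(z)_\infty/(zq^n)_\infty$, with several arguments standing for a product, and
\begin{gather*}
\int_0^\tau f(t)\,d_qt=(1-q)\sum_{n\ge0}\tau q^nf(\tau q^n),\qquad
\int_{\tau_1}^{\tau_2}=\int_0^{\tau_2}-\int_0^{\tau_1},\\
{}_{m+3}W_{m+2}(\mu;y_1,\dots,y_m;z)=\sum_{n\ge0}\frac{1-\mu q^{2n}}{1-\mu}
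\frac{(\mu,y_1,\dots,y_m)_n}{(q,q\mu/y_1,\dots,q\mu/y_m)_n}z^n .
\end{gather*}
The variant of the $q$-hypergeometric equation of degree three is due to Hatano, Matsunawa, Sato and Takemura \cite{HMST}. In the normalization of Fujii and Nobukawa \cite{FN} it reads $\mathcal E_3f=0$, where
\begin{align}
\mathcal E_3={}&\bigl[x^3(B-AT_x)(B-AqT_x)-x^2(e_1(a)-qe_1(b)T_x)(B-AT_x)\notag\\
&+x(e_2(a)-qe_2(b)T_x)(1-T_x)-e_3(a)B^{-1}(1-q^{-1}T_x)(1-T_x)\bigr]T_x^{-1}.\label{E3}
\end{align}
Here $e_i$ denotes the $i$-th elementary symmetric polynomial of $a=(a_1,a_2,a_3)$ or $b=(b_1,b_2,b_3)$. All parameters are nonzero, and throughout the paper they satisfy
\begin{equation}\label{bal}
Aa_1a_2a_3=q^2Bb_1b_2b_3 .
\end{equation}
We put $q^\lambda=B/A$, so that $T_xx^\lambda=(B/A)x^\lambda$. The main results of \cite{FN} are the following.

\begin{mainthm}[{\cite[Theorem 3.1]{FN}}]\label{main1}
For $\tau_1,\tau_2\in\{q/a_1,q/a_2,q/a_3,q/(Ax)\}$ and $\sigma_1,\sigma_2\in\{b_1,b_2,b_3,Bx\}$, the operator $\mathcal E_3$ annihilates
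\[
\int_{\tau_1}^{\tau_2}\frac{(Axt,a_1t,a_2t,a_3t)_\infty}{(Bxt,b_1t,b_2t,b_3t)_\infty}d_qt
\quad\text{and}\quad
x^\lambda\int_{\sigma_1}^{\sigma_2}\frac{(qs/(Bx),qs/b_1,qs/b_2,qs/b_3)_\infty}{(qs/(Ax),qs/a_1,qs/a_2,qs/a_3)_\infty}d_qs .
\]
\end{mainthm}

\begin{mainthm}[{\cite[Theorem 4.1]{FN}}]\label{main2}
The operator $\mathcal E_3$ annihilates the six functions
\begin{align*}
f_1={}&\frac{(qAx/a_2)_\infty}{(qBx/a_2)_\infty}\,
{}_8W_7\Bigl(\frac{a_3A}{a_2B};\frac{qb_1}{a_2},\frac{qb_2}{a_2},\frac{qb_3}{a_2},\frac{a_3}{Bx},\frac AB;\frac{qBx}{a_1}\Bigr),\\
f_2={}&\frac{(a_3Ax/(b_1b_3),a_3Ax/(b_2b_3),qAx/a_2)_\infty}{(qBx/a_1,qBx/a_2,qa_3Ax/(a_2b_3))_\infty}\\
&\times{}_8W_7\Bigl(\frac{a_3Ax}{a_2b_3};\frac{qBx}{a_2},\frac{qb_1}{a_2},\frac{qb_2}{a_2},\frac{a_3}{b_3},\frac{Ax}{b_3};\frac{qb_3}{a_1}\Bigr),\\
f_3={}&\frac{(Ax/a_1,a_2a_3/(b_3Bx))_\infty}{x\,(qBx/a_1,qa_2a_3/(b_3Ax))_\infty}\prod_{j=1}^3\frac{(qa_j/(Ax))_\infty}{(qb_j/(Ax))_\infty}\\
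&\times{}_8W_7\Bigl(\frac{a_2a_3}{b_3Ax};\frac{qB}{A},\frac{qb_1}{Ax},\frac{qb_2}{Ax},\frac{a_2}{b_3},\frac{a_3}{b_3};\frac{qb_3}{a_1}\Bigr),\\
f_4={}&\frac{(Ax/a_1)_\infty}{x\,(qa_2a_3/(ABx^2))_\infty}\prod_{j=1}^3\frac{(qa_j/(Ax),a_2a_3/(b_jBx))_\infty}{(qb_j/(Ax))_\infty}\\
&\times{}_8W_7\Bigl(\frac{a_2a_3}{ABx^2};\frac{qb_1}{Ax},\frac{qb_2}{Ax},\frac{qb_3}{Ax},\frac{a_2}{Bx},\frac{a_3}{Bx};\frac{qBx}{a_1}\Bigr),\\
f_5={}&\frac{(qAx/a_1,a_1/(Ax),a_2a_3/(b_3Bx))_\infty}{(qb_1/(Ax),qb_2/(Ax),qBx/a_1)_\infty}\\
&\times{}_8W_7\Bigl(\frac{a_2a_3}{a_1b_3};\frac{qBx}{a_1},\frac{qb_1}{a_1},\frac{qb_2}{a_1},\frac{a_2}{b_3},\frac{a_3}{b_3};\frac{qb_3}{Ax}\Bigr),\\
f_6={}&\frac{(qAx/a_1,a_1/(Ax))_\infty}{(qBx/a_1,qa_2a_3/(a_1Bx))_\infty}\prod_{j=1}^3\frac{(a_2a_3/(b_jBx))_\infty}{(qb_j/(Ax))_\infty}\\
&\times{}_8W_7\Bigl(\frac{a_2a_3}{a_1Bx};\frac{qb_1}{a_1},\frac{qb_2}{a_1},\frac{qb_3}{a_1},\frac{a_2}{Bx},\frac{a_3}{Bx};\frac{qB}{A}\Bigr).
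\end{align*}
\end{mainthm}

Both statements hold wherever the functions are defined, so we omit the hypothesis $B/A\notin q^{\mathbb Z}$ that \cite{FN} places on the first. The prefactors of $f_2$ and $f_6$ correct two misprints; see Remark \ref{misprint}. Our references to \cite{FN} are to its arXiv text.

The proof in \cite{FN} derives a fourth order equation for a Jordan--Pochhammer integral and splits off $\mathcal E_3$ as a right factor. This leaves two unknown constants. They are found from series expansions and a limit formula for ${}_3\psi_3$, with separate calculations for the fixed and the moving endpoints. Nobukawa \cite{N} follows this route in higher rank. Arai and Takemura \cite{AT} obtain integral solutions in another way, by applying the $q$-middle convolution and reducing the resulting system to a scalar equation. Gupta and Masson \cite{GM} had earlier found ${}_8W_7$ solutions of an equivalent recurrence, as explained in \cite[Appendix A]{FN2}.

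The work closest to our method is Takemura's \cite{T}, which gives kernel function identities for the $q$-Heun equation and its variants and turns them into integral transformations. Formula \eqref{kernel} below can be read as a special case of his identity of degree three (Remark \ref{remT}). Telescoping under a summation sign is a standard method \cite{Z}, and the observation that an endpoint proportional to $x$ has a shift-invariant $q$-orbit is used in \cite[Proposition 3.1]{FN}. Our contribution is the form \eqref{form} of the operator and the direct proof that it yields. The proof of Main Theorem \ref{main1} quotes no result and uses no auxiliary equation, matrix system or series expansion.

Section \ref{seceq} rewrites $\mathcal E_3$, and section \ref{secint} proves Main Theorem \ref{main1}. Section \ref{secser} deduces Main Theorem \ref{main2}, and section \ref{secsum} contains concluding comments.

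\section{The variant of the $q$-hypergeometric equation}\label{seceq}

We assert $\mathcal E_3f(x)=0$ at each point $(x,A,B,a,b)$ of the variety \eqref{bal} where $f(x/q)$, $f(x)$ and $f(qx)$ are defined. This means that no denominator vanishes and that the argument of any ${}_8W_7$ has modulus less than $1$. Near such a point the sums converge uniformly, and a factor $x^\lambda$ affects the equation only through $B/A$. By continuity we may therefore assume that the point is \emph{generic}, that is, outside a given countable union of hypersurfaces. In particular, we assume that no quotient of an element of $\{Ax,a_1,a_2,a_3\}$ by an element of $\{Bx,b_1,b_2,b_3\}$ lies in $q^{\mathbb Z}$.

Put
\[
p(z)=\frac{(z-a_1)(z-a_2)(z-a_3)}{z},\qquad r(z)=\frac{(z-b_1)(z-b_2)(z-b_3)}{z}.
\]

\begin{lemm}\label{lemform}
With a free variable $s$, we have
\begin{align}
\mathcal E_3={}&x\,p(Bx)(T_x^{-1}-1)+qx\,r(Ax)(T_x-1)\notag\\
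&+(B-A)x^2\left[\frac{p(qs)-p(Bx)}{qs-Bx}-q\,\frac{r(s)-r(Ax)}{s-Ax}\right].\label{form}
\end{align}
\end{lemm}

\begin{proof}
Condition \eqref{bal} says that $e_3(a)/(qB)=qe_3(b)/A$. Hence the coefficients of $T_x^{-1}$ and $T_x$ in \eqref{E3} are $xp(Bx)$ and $qxr(Ax)$. It remains to compare the two sides on the constant function $1$. By \eqref{E3},
\[
\mathcal E_31=(B-A)x^2\,[(B-qA)x-e_1(a)+qe_1(b)].
\]
Since $p(z)=z^2-e_1(a)z+e_2(a)-e_3(a)/z$, and likewise for $r$, the bracket in \eqref{form} is
\[
\Bigl(qs+Bx-e_1(a)+\frac{e_3(a)}{qBxs}\Bigr)-q\Bigl(s+Ax-e_1(b)+\frac{e_3(b)}{Axs}\Bigr).
\]
The terms containing $s$ cancel, and the two brackets agree.
\end{proof}

\section{Integral solutions}\label{secint}

The next lemma is an identity of meromorphic functions of $s\in\mathbb C^\times$.

\begin{lemm}\label{lemtel}
Suppose that
\begin{equation}\label{shift}
F(qx,s)=\frac{s-Bx}{s-Ax}F(x,s),\qquad F(x/q,s/q)=\frac{q\,r(s)}{p(s)}F(x,s).
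\end{equation}
Then
\begin{equation}\label{tel}
\mathcal E_3F=(B-A)x^2\,[H(qs)-H(s)],\qquad H(s)=\frac{q\,r(s)}{s-Ax}F(x,s).
\end{equation}
\end{lemm}

\begin{proof}
The first relation gives
\[
(T_x^{-1}-1)F=\frac{(B-A)x}{qs-Bx}F,\qquad (T_x-1)F=-\frac{(B-A)x}{s-Ax}F .
\]
When these are inserted in \eqref{form}, the terms with $p(Bx)$ and $r(Ax)$ cancel:
\begin{equation}\label{kernel}
\mathcal E_3F=(B-A)x^2\left[\frac{p(qs)}{qs-Bx}-\frac{q\,r(s)}{s-Ax}\right]F .
\end{equation}
Finally, the second relation and then the first give
\[
H(qs)=\frac{p(qs)}{qs-Ax}F(x/q,s)=\frac{p(qs)}{qs-Bx}F(x,s).\qedhere
\]
\end{proof}

Let $\varphi(x,\tau)$ and $\tilde\varphi(x,\sigma)$ be the two expressions in Main Theorem \ref{main1} with the integrals taken from $0$ to $\tau$ and from $0$ to $\sigma$, respectively.

\begin{thm}\label{thmint}
For $\tau\in\{q/a_1,q/a_2,q/a_3,q/(Ax)\}$ and $\sigma\in\{b_1,b_2,b_3,Bx\}$,
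\begin{align}
\mathcal E_3\varphi(x,\tau)&=q(1-q)(A-B)\,x^2,\label{inh1}\\
\mathcal E_3\tilde\varphi(x,\sigma)&=q(1-q)(B-A)\,\frac{b_1b_2b_3}{A}\,x^{\lambda+1}.\label{inh2}
\end{align}
The right-hand sides are independent of $\tau$ and $\sigma$, so Main Theorem \ref{main1} follows by subtraction.
\end{thm}

\begin{proof}
Put
\[
F=\frac1s\,\frac{(Ax/s)_\infty}{(Bx/s)_\infty}\prod_{j=1}^3\frac{(a_j/s)_\infty}{(b_j/s)_\infty},\qquad
\tilde F=x^\lambda s\,\frac{(qs/(Bx))_\infty}{(qs/(Ax))_\infty}\prod_{j=1}^3\frac{(qs/b_j)_\infty}{(qs/a_j)_\infty}.
\]
Both satisfy \eqref{shift}, by the rule $(z)_\infty=(1-z)(qz)_\infty$. For $\tilde F$ one also uses $q^\lambda=B/A$ and \eqref{bal}, which give the two quotients as
\[
\frac BA\,\frac{1-s/(Bx)}{1-s/(Ax)}=\frac{s-Bx}{s-Ax},\qquad
\frac{A}{qB}\prod_{j=1}^3\frac{1-s/b_j}{1-s/a_j}=\frac{q\,r(s)}{p(s)} .
\]
The corresponding functions in \eqref{tel} are
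\[
H=q\,\frac{(qAx/s)_\infty}{(Bx/s)_\infty}\prod_{j=1}^3\frac{(a_j/s)_\infty}{(qb_j/s)_\infty},\qquad
\tilde H=\frac{qb_1b_2b_3}{A}x^{\lambda-1}\frac{(qs/(Bx))_\infty}{(s/(Ax))_\infty}\prod_{j=1}^3\frac{(s/b_j)_\infty}{(qs/a_j)_\infty}.
\]

By definition, $\varphi=(1-q)\sum_{n\ge0}F(x,\tau^{-1}q^{-n})$ and $\tilde\varphi=(1-q)\sum_{n\ge0}\tilde F(x,\sigma q^n)$. A term with $n<0$ would contain the factor $(q^{n+1})_\infty=0$, and by genericity no denominator vanishes. Hence
\[
\varphi=(1-q)\sum_{s\in\tau^{-1}q^{\mathbb Z}}F(x,s),\qquad
\tilde\varphi=(1-q)\sum_{s\in\sigma q^{\mathbb Z}}\tilde F(x,s).
\]
These orbits do not change under $x\mapsto q^{\pm1}x$, even for $\tau=q/(Ax)$ or $\sigma=Bx$. So $\mathcal E_3$ acts term by term.

The functions $H$ and $\tilde H$ are finite on their orbits, and the sum of $H(qs)-H(s)$ over an orbit telescopes to $\lim_{s\to0}H-\lim_{s\to\infty}H$. On $\tau^{-1}q^{\mathbb Z}$, the function $H$ vanishes for small $|s|$ and tends to $q$ as $s\to\infty$. On $\sigma q^{\mathbb Z}$, the function $\tilde H$ vanishes for large $|s|$ and tends to $qb_1b_2b_3x^{\lambda-1}/A$ as $s\to0$. Summing \eqref{tel} therefore gives \eqref{inh1} and \eqref{inh2}.
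\end{proof}

\begin{rem}
Equations \eqref{inh1} and \eqref{inh2} correspond to Lemmas 3.3 and 3.4 of \cite{FN}. The constant printed in the latter lacks a factor $a_1a_2a_3/B$, which has no effect on the main theorem.
\end{rem}

\begin{rem}\label{remT}
Formula \eqref{kernel} uses only the first relation in \eqref{shift}. For the kernel $K=(Ax/s)_\infty/(Bx/s)_\infty$ it becomes
\[
x^{-1}\mathcal E_3K=\bigl[p(qs)(T_s-1)+q\,r(s)(T_s^{-1}-1)\bigr]K .
\]
Up to gauge and notation, this is the case of the degree three identity in \cite[\S2]{T} in which the operator in $s$ annihilates constants.
\end{rem}

\section{Series solutions}\label{secser}

As in \cite{FN}, the series come from the integrals through Bailey's formula \cite[(2.10.19)]{GR}. For completeness we derive that formula from two classical summations; no novelty is claimed for this step. The first is Rogers' sum \cite[(2.7.1)]{GR}: if $z=q\mu/(y_1y_2y_3)$ and $|z|<1$, then
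\begin{equation}\label{rogers}
{}_6W_5(\mu;y_1,y_2,y_3;z)=\frac{(q\mu,zy_1,zy_2,zy_3)_\infty}{(q\mu/y_1,q\mu/y_2,q\mu/y_3,z)_\infty}.
\end{equation}
The second is the nonterminating $q$-Saalsch\"utz sum in the integral form of Al-Salam and Verma \cite{AV}, \cite[\S2.10]{GR}: if $k=uvg_1g_2g_3$, then
\begin{equation}\label{saal}
\int_u^v\frac{(qt/u,qt/v,kt)_\infty}{(g_1t,g_2t,g_3t)_\infty}d_qt
=J(v):=(1-q)v\,(q,qv/u,u/v)_\infty\prod_{j=1}^3\frac{(k/g_j)_\infty}{(ug_j,vg_j)_\infty}.
\end{equation}

\begin{lemm}[Bailey]\label{bailey}
For generic parameters with $k=uvg_1g_2g_3=cd/h$ and $|uh|<1$,
\begin{align}
&\int_u^v\frac{(qt/u,qt/v,ct,dt)_\infty}{(g_1t,g_2t,g_3t,ht)_\infty}d_qt\notag\\
&\qquad=J(v)\,\frac{(vc,vd)_\infty}{(vh,vk)_\infty}\,
{}_8W_7\Bigl(\frac{vk}q;vg_1,vg_2,vg_3,\frac ch,\frac dh;uh\Bigr).\label{eqbailey}
\end{align}
\end{lemm}

\begin{proof}
Let $M=\max(|u|,|v|)$ and suppose first that $|h|M<1$. Taking $\mu=vk/q$ and $(y_1,y_2,y_3)=(v/t,c/h,d/h)$ in \eqref{rogers}, we obtain
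\[
\frac{(ct,dt)_\infty}{(ht)_\infty}=\frac{(vc,vd)_\infty}{(vh,vk)_\infty}
\sum_{n\ge0}\frac{1-\mu q^{2n}}{1-\mu}\frac{(\mu,c/h,d/h)_n}{(q,vc,vd)_n}\,h^n\,t^n(v/t)_n\,(kq^nt)_\infty .
\]
Insert this in the integral. We may integrate termwise because $t^n(v/t)_n=O(M^n)$ uniformly for $|t|\le M$. Now
\[
t^n(v/t)_n\,(qt/v)_\infty=(-v)^nq^{\binom n2}\bigl(qt/(vq^n)\bigr)_\infty
\]
vanishes at $t=v,vq,\dots,vq^{n-1}$, so the upper limit of the $n$-th integral can be replaced by $vq^n$. By \eqref{saal} with $(vq^n,kq^n)$ in place of $(v,k)$, that integral is
\[
(-v)^nq^{\binom n2}J(vq^n)=J(v)\,u^n\prod_{j=1}^3\frac{(vg_j)_n}{(k/g_j)_n},
\]
where we used $(uq^{-n}/v)_n=(-u/v)^nq^{-\binom{n+1}2}(qv/u)_n$. This gives \eqref{eqbailey}. With $d=kh/c$ and the other parameters fixed, both sides are meromorphic in $0<|h|<1/|u|$, so the formula holds on this whole region.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
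Make the following substitutions in \eqref{eqbailey}. In each row the condition $cd=uvg_1g_2g_3h$ is \eqref{bal}.
\[
\begin{array}{c|cc|c|c|c}
 &u&v&c,\ d&g_1,\ g_2,\ g_3&h\\\hline
f_1&q/a_1&q/a_2&a_3,\ Ax&b_1,\ b_2,\ b_3&Bx\\
f_2&q/a_1&q/a_2&a_3,\ Ax&Bx,\ b_1,\ b_2&b_3\\
f_3&q/a_1&q/(Ax)&a_2,\ a_3&Bx,\ b_1,\ b_2&b_3\\
f_4&q/a_1&q/(Ax)&a_2,\ a_3&b_1,\ b_2,\ b_3&Bx\\
f_5&q/(Ax)&q/a_1&a_2,\ a_3&Bx,\ b_1,\ b_2&b_3\\
f_6&q/(Ax)&q/a_1&a_2,\ a_3&b_1,\ b_2,\ b_3&Bx
\end{array}
\]
The left-hand side is $\varphi(x,v)-\varphi(x,u)$, which $\mathcal E_3$ annihilates by Theorem \ref{thmint}. The right-hand side is $f_i$ times factors independent of $x$. These factors are finite and nonzero at generic points, because every argument of an infinite product, other than $q$ itself, is a nonconstant monomial on the variety \eqref{bal}. Hence $\mathcal E_3f_i=0$.
\end{proof}

\begin{rem}\label{misprint}
In \cite{FN}, the factor $(qa_3Ax/(a_2b_3))_\infty$ of $f_2$ is printed with $a_2a_3$ in place of $a_2b_3$, and the factor $(a_2a_3/(b_3Bx))_\infty$ of $f_6$ is missing. Both corrections are necessary. For $a_2=qb_1$ and for $a_1=qb_1$, respectively, the printed functions reduce to
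\[
\frac{(a_3Ax/(b_1b_3))_\infty}{(Bx/b_1)_\infty},\qquad
\frac{(Ax/b_1)_\infty}{(Bx/b_1,qb_2/(Ax))_\infty}.
\]
For the first, $f(qx)/f(x)\to Bb_3/(Aa_3)$ as $x\to\infty$, whereas \eqref{E3} allows only the limits $B/A$ and $B/(qA)$. For the second, $f(qx)/f(x)\to0$ as $x\to0$, whereas \eqref{E3} allows only $1$ and $q$.
\end{rem}

\section{Summary and discussion}\label{secsum}

The twelve integral solutions of \cite{FN} all follow from the identity \eqref{tel}. The balancing condition \eqref{bal} makes the bracket in \eqref{form} independent of $s$. The admissible endpoints are those for which the integrand vanishes on half of a $q$-orbit, and the inhomogeneous term is the limit of $H$ or $\tilde H$ at the other end of the orbit. This explains why that term does not depend on the endpoint. The series solutions then follow from Bailey's formula.

It would be interesting to find an equally short counterpart of \eqref{form} for the higher rank operators of \cite{N}.

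\begin{thebibliography}{99}
\bibitem{AV} W. A. Al-Salam and A. Verma, Some remarks on $q$-beta integral, Proc. Amer. Math. Soc. 85 (1982), 360--362.
\bibitem{AT} Y. Arai and K. Takemura, On $q$-middle convolution and $q$-hypergeometric equations, SIGMA 19 (2023), 037; arXiv:2209.02227.
\bibitem{FN} T. Fujii and T. Nobukawa, Hypergeometric solutions for variants of the $q$-hypergeometric equation, Funkcial. Ekvac. 69 (2026), 119--156; arXiv:2207.12777.
\bibitem{FN2} T. Fujii and T. Nobukawa, Connection formula for the Jackson integral of Riemann--Papperitz type, arXiv:2404.00969.
\bibitem{GR} G. Gasper and M. Rahman, Basic Hypergeometric Series, 2nd ed., Cambridge University Press, 2004.
\bibitem{GM} D. P. Gupta and D. R. Masson, Contiguous relations, continued fractions and orthogonality, Trans. Amer. Math. Soc. 350 (1998), 769--808.
\bibitem{HMST} N. Hatano, R. Matsunawa, T. Sato and K. Takemura, Variants of $q$-hypergeometric equation, Funkcial. Ekvac. 65 (2022), 159--190.
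\bibitem{N} T. Nobukawa, Jackson integral representation for a multiple $q$-hypergeometric series and an extension of the $q$-Riemann--Papperitz system, arXiv:2402.14358.
\bibitem{T} K. Takemura, Kernel function, $q$-integral transformation and $q$-Heun equations, SIGMA 20 (2024), 083; arXiv:2309.09341.
\bibitem{Z} D. Zeilberger, The method of creative telescoping, J. Symbolic Comput. 11 (1991), 195--204.
\end{thebibliography}
\end{document}
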